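\documentclass{amsart}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\newcommand{\cx}{{\mathbb C}}
\newcommand{\oP}{{\mathbb P}}
\newcommand{\oR}{{\mathbb R}}
\newcommand{\sM}{{\mathcal M}}
\newcommand{\sN}{{\mathcal N}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sP}{{\mathcal P}}
\newcommand{\fU}{{\mathfrak u}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Jac}{\operatorname{Jac}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]

\begin{document}

\title[Polynomial division and the K\"ahler potential]{Polynomial division and the K\"ahler potential of an adjoint orbit}
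\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C26; 14H42; 14H70}

\begin{abstract} We give an elementary proof of Bielawski's formula for a K\"ahler potential of Kronheimer's metric on a regular semisimple adjoint orbit, in terms of the theta function of a reducible spectral curve. We also extend the formula from a dense open subset to the whole orbit.
\end{abstract}

\maketitle
\thispagestyle{empty}

Kronheimer \cite{Kr} obtained hyperk\"ahler metrics on regular semisimple adjoint orbits by realising the orbits as spaces of solutions to Nahm's equations on a half-line. A K\"ahler potential of such a metric is then an integral over the half-line, and one would like to evaluate it. Nahm's equations describe a linear flow on the Jacobian of a spectral curve \cite{Hit,AHH}, and Hitchin \cite{Hit2} found that, when the curve is smooth, the integrand is essentially the second logarithmic derivative of the theta function along this flow. The curve attached to an orbit of $SL(k,\cx)$ is, however, a union of $k$ rational curves (see also \cite{SC}). Assuming that it has only nodes, Bielawski defined its theta function $\vartheta$ as a determinant, established Hitchin's identity for it \cite[Theorem 6.3]{B}, and concluded that the potential is $\frac12\dot\vartheta/\vartheta$ \cite[Theorem 6.5]{B}. His proof of the identity, the only one we know of for these curves, takes from \cite{Hit2} the computation of the poles of both sides along the theta divisor. Since the Jacobian is not compact, it continues with a study of limits of sections at the two ends of the flow. This is done for curves on which the orbits of the flow are closed, and the remaining curves are reached by continuity.
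\par
In this paper we prove both theorems by differentiating the determinant twice. Away from the theta divisor, the relevant line bundle has a basis of sections which forms a monic matricial polynomial $\Psi=\zeta^{k-1}+\Psi_1\zeta^{k-2}+\cdots$. Division by $\Psi$ shows that $\dot\vartheta/\vartheta$ is an affine function of $\Psi_1$. A second division gives $\dot\Psi_1$, and with it Hitchin's identity, constant term included. This is the content of the short \S\ref{flows}. It needs no analysis of poles, no limits of sections and no approximation of the curve, and it yields the Lax form of Nahm's equations as well. The computation remains valid when some of the constants which glue the line bundle at the nodes are zero. This lets us evaluate the potential also at the points of the orbit which do not correspond to line bundles. Apart from Kronheimer's construction, and Beauville's correspondence \cite{Beau} which enters the statements, we prove everything that we use.
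\par
The description of sections by tuples of polynomials, the determinant $\vartheta$ and the form of the flow are due to \cite{B}. Braden, Cherkis and Quinones \cite{BCQ} derive the Lax equation in an elementary way from orthonormal bases of such tuples. The principle behind our computation comes from soliton theory, where the logarithmic derivative of a tau function is read off from the first non-trivial coefficient of the Baker function: see \cite{SW}, and \cite{Dic,CW,Dub} for matrix versions. Likewise, our identity \eqref{intertwine} is in the spirit of the almost-intertwining matrices of Kasman and Gekhtman \cite{KG}. What we add is the observation that, for $\vartheta$, this principle reduces to the trace of a block matrix and gives Bielawski's theorems directly.

\tableofcontents

\section{Reducible spectral curves and matricial polynomials\label{curves}}

\subsection{The curve}
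Fix $k\geq 2$, real numbers $x_1,\dots,x_k$ and distinct complex numbers $z_1,\dots,z_k$. Put $X=\diag(x_i)$, $Z=\diag(z_i)$, $W=-\bar Z$, and
$$ D(\zeta)=Z+2X\zeta+W\zeta^2=\diag\bigl(\eta_i(\zeta)\bigr),\qquad h(\zeta)=X+W\zeta=\diag\bigl(h_i(\zeta)\bigr).$$
The spectral curve $S\subset T\oP^1$ is the union of the $k$ rational curves $\eta=\eta_i(\zeta)$. For $i\neq j$, the roots of $\eta_i-\eta_j$ are $a_{ij}$ and $a_{ji}=-1/\overline{a_{ij}}$, where
$$ a_{ij}=\frac{x_i-x_j+r_{ij}}{\bar z_i-\bar z_j},\qquad r_{ij}=\sqrt{(x_i-x_j)^2+|z_i-z_j|^2}>0.$$
Substitution gives
\begin{equation} h_j(a_{ij})-h_i(a_{ij})=r_{ij}.\label{hr}\end{equation}
Throughout, $S$ is assumed to have only nodes. This means that, {\em for each $j$, the $2k-2$ numbers $a_{ij},a_{ji}$ $(i\neq j)$ are distinct}. These are the hypotheses of \cite{B}, where the $z_i$ are made distinct by a rotation.

\subsection{The theta function}
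Let $\sP=\cx[\zeta]^k$ be the space of columns $Q=(Q_1,\dots,Q_k)^T$ of polynomials, and let $V\subset\sP$ consist of those of degree at most $k-2$. For $\lambda=(\lambda_{ij})_{i\neq j}\in\cx^{k(k-1)}$ we define a linear map
$$ M:\sP\rightarrow\cx^{k(k-1)},\qquad (MQ)_{ij}=Q_j(a_{ij})-\lambda_{ij}Q_i(a_{ij}).$$
We apply $M$ to matrices column by column. Its kernel is preserved by multiplication by scalar polynomials and, as $\eta_i(a_{ij})=\eta_j(a_{ij})$, by $D$.

\begin{definition} Let $\Xi$ be the restriction of $M$ to $V$, a map between spaces of dimension $k(k-1)$. The {\em theta function} of $S$ is the polynomial $\vartheta(\lambda)=\det\Xi$, computed in the monomial basis of $V$ and the standard basis of $\cx^{k(k-1)}$.
\end{definition}

For $\lambda=0$, the equation $\Xi Q=0$ forces each $Q_j$ to have $k-1$ distinct roots, so that $Q=0$. Hence
\begin{equation}\vartheta(0)\neq 0.\label{origin}\end{equation}
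\par
If no $\lambda_{ij}$ vanishes, we can use these numbers to glue the trivial bundles on the components of $S$ into a line bundle $F$. The sections of $F(n)$, the twist of $F$ by the pull-back of $\sO(n)$, are then the elements of $\Ker M$ of degree at most $n$. The Jacobian $\Jac S$ is the quotient of $(\cx^\ast)^{k(k-1)}$ by the rescalings $\lambda_{ij}\mapsto c_ic_j^{-1}\lambda_{ij}$. Such a rescaling multiplies the $k-1$ columns of $\Xi$ belonging to $Q_j$ by $c_j$, and the $k-1$ rows $(i,j)$, $i\neq j$, by $c_j^{-1}$. Therefore $\vartheta$ is a function on $\Jac S$. Its zero set is the theta divisor $\Theta$, on which $F(k-2)$ has a non-zero section.

\begin{remark} As a function of the line bundle, $\vartheta$ is the function $\vartheta_{1,0}$ of \cite{B}. The latter is written for the matching conditions $Q_j(a_{ij})+\lambda_{ij}Q_i(a_{ij})=0$. The change of coordinates $\lambda\mapsto-\lambda$ commutes with the flow considered below.
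\end{remark}

\subsection{The monic basis}
A $k\times k$ matricial polynomial $\Psi$ is {\em monic} if its leading coefficient is the identity matrix. In this case $\deg\Psi R=\deg\Psi+\deg R$ for any non-zero polynomial matrix or column $R$, and we can divide by $\Psi$ with a unique remainder.

\begin{lemma} We have $\vartheta(\lambda)\neq0$ if and only if there is a monic
$$\Psi(\zeta)=\zeta^{k-1}+\Psi_1\zeta^{k-2}+\dots+\Psi_{k-1}$$
with $M\Psi=0$. Such a $\Psi$ is unique, and $\Ker M=\Psi\sP$.\label{monic}
\end{lemma}
\begin{proof} If $\Xi$ is invertible, the only solution is $\Psi=\zeta^{k-1}\cdot1-\Xi^{-1}M(\zeta^{k-1}\cdot 1)$. Conversely, let $\Psi$ be given. Division yields $\sP=V\oplus\Psi\sP$, and $M$ vanishes on the second summand. Moreover $M$ is onto, since we can interpolate each $Q_j$ so that it is zero at the points $a_{ji}$ and has prescribed values at the points $a_{ij}$. Thus $\Xi$ is onto, hence bijective, and $\Ker M=\Psi\sP$.
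\end{proof}

Let $\vartheta(\lambda)\neq0$. The columns of $D\Psi$ lie in $\Ker M$, and so there is a unique matricial polynomial $A=A_\lambda$ with
\begin{equation} D\Psi=\Psi A.\label{A}\end{equation}
Comparison of leading terms gives $A=A_0+A_1\zeta+A_2\zeta^2$ with $A_2=W$. If $\lambda$ represents a line bundle $F$, the columns of $\Psi$ are a basis of $H^0\bigl(S,F(k-1)\bigr)$, and $A_\lambda=\Psi^{-1}D\Psi$ is the matrix of multiplication by $\eta$ in this basis. This is, by definition, the polynomial which Beauville's correspondence \cite{Beau} assigns to $F(k-2)$. The correspondence is a bijection between line bundles on $S$ with $H^0=H^1=0$ and conjugacy classes of those quadratic matricial polynomials with spectral curve $S$ which are regular matrices for every $\zeta\in\oP^1$.

\section{Flows and Hitchin's identity\label{flows}}

We let $\lambda$ move according to
$$\lambda_{ij}(t)=e^{-r_{ij}t}\lambda_{ij},$$
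and denote the derivative along this flow by a dot. In this section $\lambda$ is any point of $\cx^{k(k-1)}$ with $\vartheta(\lambda)\neq0$. By the formula in the proof of Lemma \ref{monic}, $\Psi$ is holomorphic near such a point.
\par
From \eqref{hr} we have
$$(\dot MQ)_{ij}=r_{ij}\lambda_{ij}Q_i(a_{ij})=\bigl(M(hQ)\bigr)_{ij}-h_j(a_{ij})(MQ)_{ij}.$$
Thus, if $H$ is the constant diagonal operator on $\cx^{k(k-1)}$ with entries $h_j(a_{ij})$, then
\begin{equation}\dot M=Mh-HM.\label{intertwine}\end{equation}

\subsection{The first derivative}

\begin{proposition} With $c=(k-1)\tr X-\tr H$, which does not depend on $\lambda$,
$$\dot\vartheta/\vartheta=c-\tr(\Psi_1W).$$\label{first}
\end{proposition}
\begin{proof} Jacobi's formula and \eqref{intertwine} give
$$\dot\vartheta/\vartheta=\tr\bigl(\Xi^{-1}\dot\Xi\bigr)=\tr\bigl(\Xi^{-1}Mh|_V\bigr)-\tr H.$$
Let $Q\in V$, and let $q\in\cx^k$ be its coefficient of $\zeta^{k-2}$. The column $hQ-\Psi Wq$ lies in $V$ and has the same image under $M$ as $hQ$. Therefore
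$$\Xi^{-1}MhQ=XQ+\zeta WQ-\Psi Wq.$$
With respect to $V=\bigoplus_{n=0}^{k-2}\zeta^n\cx^k$, the diagonal blocks of this operator are $X,\dots,X$, $X-\Psi_1W$. Its trace is $(k-1)\tr X-\tr(\Psi_1W)$.
\end{proof}

\subsection{The second derivative}

\begin{proposition} The polynomials $\Psi$ and $A=A_\lambda$ satisfy
\begin{align} \dot\Psi_1&=Z-A_0+[X,\Psi_1],\label{Psidot}\\
\dot A&=[A,\,A_1-X+A_2\zeta].\label{Lax}\end{align}\label{second}
\end{proposition}
\begin{proof} Differentiating $M\Psi=0$ and using \eqref{intertwine}, we get $M(\dot\Psi+h\Psi)=0$. By Lemma \ref{monic},
\begin{equation}\dot\Psi+h\Psi=\Psi B\label{B}\end{equation}
for a matricial polynomial $B$. We subtract $\zeta$ times \eqref{B} from \eqref{A}:
$$\Psi(A-\zeta B)=(Z+X\zeta)\Psi-\zeta\dot\Psi.$$
As $\deg\dot\Psi\leq k-2$, the right-hand side is
$$X\zeta^k+\bigl(Z+X\Psi_1-\dot\Psi_1\bigr)\zeta^{k-1}+\text{lower terms}.$$
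Hence $A-\zeta B$ has degree at most one, and its coefficient of $\zeta$ is $X$. Its constant term is $A_0$, so $A-\zeta B=A_0+X\zeta$. The coefficient of $\zeta^{k-1}$ on the left-hand side is then $A_0+\Psi_1X$, which proves \eqref{Psidot}.
\par
We have also found that $B=A_1-X+A_2\zeta$. Now $A=\Psi^{-1}D\Psi$ gives $\dot A=[A,\Psi^{-1}\dot\Psi]$, and $\Psi^{-1}\dot\Psi=B-\Psi^{-1}h\Psi$ by \eqref{B}. The last term commutes with $A$, and \eqref{Lax} follows.
\end{proof}

\subsection{Hitchin's identity}
We attach to a quadratic matricial polynomial three complex matrices $T_1,T_2,T_3$ by writing
\begin{equation} A(\zeta)=(T_2+iT_3)+2iT_1\zeta+(T_2-iT_3)\zeta^2.\label{T}\end{equation}
The matrices attached to $D$ are diagonal and skew-hermitian, and we call them $\tau_1,\tau_2,\tau_3$. We can now prove Theorem 6.3 and Corollary 6.4 of \cite{B}.

\begin{theorem} Let $\vartheta(\lambda)\neq0$ and $A=A_\lambda$. Then
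\begin{equation}\tr T_i^2-\tr\tau_i^2=\frac12\frac{d^2}{dt^2}\log\vartheta,\qquad i=1,2,3.\label{each}\end{equation}
In particular, we have the following identity of meromorphic functions on $\Jac S$:
$$\tr\Bigl(A_0A_2-\frac14A_1^2\Bigr)-\tr\bigl(\tau_1^2+\tau_2^2+\tau_3^2\bigr)=\frac32\frac{d^2}{dt^2}\log\vartheta.$$\label{Hitchin}
\end{theorem}
\begin{proof} Let $\delta_i$ be the left-hand side of \eqref{each}. Since $X$ commutes with $W=A_2$, Propositions \ref{first} and \ref{second} give
$$\frac{d^2}{dt^2}\log\vartheta=-\tr(\dot\Psi_1W)=\tr(A_0A_2)-\tr(ZW)=\delta_2+\delta_3.$$
Next, $\tr A(\zeta)^2=\tr D(\zeta)^2$. The coefficient of $\zeta^2$ in this equation says that $\delta_2+\delta_3=2\delta_1$, and the sum of the coefficients of $\zeta^0$ and $\zeta^4$ says that $\delta_2=\delta_3$. This proves \eqref{each}. The second identity is the sum of the three equations \eqref{each}.
\end{proof}

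\section{K\"ahler potentials}

\subsection{Kronheimer's metric}
We use the following facts from \cite{Kr}. Let $\sN$ be the space of smooth maps $(T_0,T_1,T_2,T_3):[0,\infty)\rightarrow\fU(k)^4$ which tend exponentially to $(0,\tau_1,\tau_2,\tau_3)$ and solve Nahm's equations
\begin{equation}\dot T_1+[T_0,T_1]+[T_2,T_3]=0\quad\text{(and cyclically in $1,2,3$)}.\label{Nahm}\end{equation}
Maps $g:[0,\infty)\rightarrow U(k)$ with $g(0)=1$, tending exponentially to a diagonal matrix, act on $\sN$ by $T_0\mapsto gT_0g^{-1}-\dot gg^{-1}$, $T_i\mapsto gT_ig^{-1}$. The quotient $\sM$ is a hyperk\"ahler manifold. Its tangent vectors are represented by the {\em horizontal} tangent vectors $u=(u_0,u_1,u_2,u_3)$ of $\sN$, i.e.\ those orthogonal to the gauge orbits for the metric
$$(u,v)=\int_0^\infty\sum_{i=0}^3\langle u_i,v_i\rangle\,dt,\qquad\langle a,b\rangle=-\tr ab.$$
On these, $I_1u=(-u_1,u_0,-u_3,u_2)$ and $\omega_1(u,v)=(I_1u,v)$. The map $T\mapsto T_2(0)+iT_3(0)$ is a biholomorphism from $(\sM,I_1)$ to the adjoint orbit of $Z$.
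\par
For $\tau_1=0$, i.e.\ $X=0$, the function to be computed is
\begin{equation} K=-\frac12\int_0^\infty\tr\bigl(T_1^2+T_2^2-\tau_2^2\bigr)\,dt.\label{K}\end{equation}
The next statement is \cite[Proposition 6.1]{B}. For completeness we include its proof, which is the usual reduction argument (cf.\ \cite{HKLR}).

\begin{proposition} If $\tau_1=0$, then $K$ is a K\"ahler potential on $(\sM,I_1)$, normalised so that $\omega_1=-d(dK\circ I_1)$.
\end{proposition}
\begin{proof} The $1$-form $\alpha(u)=\int_0^\infty\bigl(\langle T_1,u_0\rangle-\langle T_2,u_3\rangle\bigr)dt$ on $\sN$ is gauge invariant. An infinitesimal gauge transformation $\rho$ has $u_0=[\rho,T_0]-\dot\rho$ and $u_3=[\rho,T_3]$. As $\rho(0)=0$ and $T_1(\infty)=0$, integration by parts gives
$$\alpha(u)=\int_0^\infty\bigl\langle\rho,\dot T_1+[T_0,T_1]+[T_2,T_3]\bigr\rangle\,dt=0.$$
Hence $\alpha$ descends to $\sM$. For horizontal $u,v$ we have $\alpha(u)=dK(I_1u)$ and
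$$d\alpha(u,v)=\int_0^\infty\bigl(\langle u_1,v_0\rangle-\langle u_0,v_1\rangle-\langle u_2,v_3\rangle+\langle u_3,v_2\rangle\bigr)dt=-\omega_1(u,v).\qedhere$$
\end{proof}

\subsection{The matching constants of a solution}
Given $T\in\sN$, we form $A(t,\zeta)$ as in \eqref{T}. Equations \eqref{Nahm} are equivalent to
\begin{equation}\dot A=\bigl[A,\,C+\tfrac12A_1+A_2\zeta\bigr]\label{LaxC}\end{equation}
with $C=T_0$. The characteristic polynomial of $A(t,\zeta)$ is therefore independent of $t$, and it equals that of the limit $D(\zeta)$.
\par
The formula of \cite{B} concerns solutions for which $A(0,\zeta)$ is conjugate to $A_\lambda$ with $\lambda$ representing a point of $\Jac S$. We show that every solution is covered once the $\lambda_{ij}$ are allowed to vanish. The proof of the formula itself does not depend on this.

\begin{proposition} For every $T\in\sN$ there is a $\lambda\in\cx^{k(k-1)}$ such that $\vartheta(\lambda)\neq0$ and $A(0,\zeta)$ is conjugate to $A_\lambda(\zeta)$ by a constant matrix. If $A(0,\zeta)$ is regular for all $\zeta$, then $\lambda$ can be taken in $(\cx^\ast)^{k(k-1)}$.\label{exists}
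\end{proposition}
\begin{proof} Write $A=A(0,\cdot)$. Since the $T_i$ are skew-hermitian,
\begin{equation} A(-1/\bar\zeta)^\ast=-\zeta^{-2}A(\zeta),\label{real}\end{equation}
and each $\eta_j$ satisfies the same relation. Call $\{i,j\}$ {\em split} if the double eigenvalue $\eta_j(a_{ij})$ of $A(a_{ij})$ has a two-dimensional eigenspace. By \eqref{real}, this condition is symmetric in $i$ and $j$.
\par
Let $\psi_j$ be a row of polynomials without a common zero such that $\psi_jA=\eta_j\psi_j$, and let $d_j$ be its degree. By \eqref{real}, the column $v_j=\zeta^{d_j}\psi_j(-1/\bar\zeta)^\ast$ satisfies $Av_j=\eta_jv_j$. It, too, has degree $d_j$ and no zeros. As $\eta_j$ is a simple eigenvalue for generic $\zeta$, the adjugate matrix factorises as
$$\adj(\eta_j-A)=f_jv_j\psi_j$$
with a scalar polynomial $f_j$. The left-hand side has degree at most $2k-2$, and its trace $\prod_{i\neq j}(\eta_j-\eta_i)$ has $2k-2$ simple roots. Thus $f_j$ has degree $2k-2-2d_j$ and simple roots. These are the points where the adjugate vanishes, namely the $a_{ij}$ and $a_{ji}$ with $\{i,j\}$ split. Consequently $j$ belongs to exactly $k-1-d_j$ split pairs, and the row
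$$\Phi_j=\psi_j\prod_{i:\ \{i,j\}\text{ split}}(\zeta-a_{ij})$$
has degree exactly $k-1$.
\par
If $\{i,j\}$ is split, then $\Phi_j(a_{ij})=0$, and we put $\lambda_{ij}=0$. If not, $\Phi_i(a_{ij})$ and $\Phi_j(a_{ij})$ are non-zero vectors in the same one-dimensional left eigenspace, and we define $\lambda_{ij}\neq 0$ by $\Phi_j(a_{ij})=\lambda_{ij}\Phi_i(a_{ij})$. The matrix $\Phi$ with rows $\Phi_j$ then satisfies $M\Phi=0$ and $D\Phi=\Phi A$. Its leading coefficient $g$ is invertible, because the rows of $g$ are left eigenvectors of $A_2$ for the distinct eigenvalues $-\bar z_j$. Lemma \ref{monic}, applied to $\Psi=\Phi g^{-1}$, shows that $\vartheta(\lambda)\neq0$, and \eqref{A} gives $A_\lambda=gAg^{-1}$. Finally, if $A$ is everywhere regular, no pair is split.
\end{proof}

\subsection{The formula for the potential}
The first equality in the following theorem, for $\lambda$ representing a point of $\Jac S$, is \cite[Theorem 6.5]{B}.

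\begin{theorem} Let $\tau_1=0$ and $T\in\sN$. Let $\lambda\in\cx^{k(k-1)}$ be any point such that $\vartheta(\lambda)\neq0$ and $A_\lambda(\zeta)$ is conjugate to $A(0,\zeta)$. Then
$$K(T)=\frac12\frac{\dot\vartheta(\lambda)}{\vartheta(\lambda)}=\frac12\tr\bigl(\bar Z\Psi_1\bigr)-\frac12\sum_{i<j}|z_i-z_j|.$$\label{main}
\end{theorem}
\begin{proof} Put $f(t)=\vartheta(\lambda(t))$. This is an entire function with $f(0)\neq0$. Let $t_0\in(0,\infty]$ be its first positive zero, or $\infty$ if there is none.
\par
On $[0,t_0)$ both $A(t,\zeta)$ and $A_{\lambda(t)}(\zeta)$ solve an equation of the form \eqref{LaxC} with $C$ independent of $\zeta$. For the latter this is \eqref{Lax}, with $C=\frac12A_1-X$. Conjugating by a solution of $\dot g=gC$, $g(0)=1$, removes $C$. What remains is an autonomous ODE for $(A_0,A_1,A_2)$, invariant under constant conjugation. By uniqueness of its solutions, $A(t,\zeta)$ and $A_{\lambda(t)}(\zeta)$ are conjugate for all $t\in[0,t_0)$. Theorem \ref{Hitchin} now gives
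$$\frac{d}{dt}\bigl(\dot f/f\bigr)=\tr\bigl(T_1^2+T_2^2-\tau_2^2\bigr)\quad\text{on $[0,t_0)$}.$$
The right-hand side is continuous on $[0,\infty)$, whereas the left-hand side has a double pole at any zero of $f$. Hence $t_0=\infty$. As $t\rightarrow\infty$, both $\lambda(t)$ and $\dot\lambda(t)$ tend to $0$, so that $\dot f/f\rightarrow0$ by \eqref{origin}. Integrating over $[0,\infty)$, we obtain $K=\frac12\dot f(0)/f(0)$.
\par
The second equality is Proposition \ref{first}. Indeed, for $X=0$ we have $a_{ji}=-a_{ij}$, and so $c=\sum_{i<j}(\bar z_j-\bar z_i)a_{ij}=-\sum_{i<j}|z_i-z_j|$.
\end{proof}

\begin{example} As a check, take $k=2$, $X=0$ and $z_2=-z_1=R/2>0$, which is the Eguchi--Hanson metric. Up to sign, $\vartheta=1-\gamma$, where $\gamma=\lambda_{12}\lambda_{21}$ and $\dot\gamma=-2R\gamma$. Theorem \ref{main} gives $K=R\gamma/(1-\gamma)$. For the point $Y=T_2(0)+iT_3(0)$ of the orbit, the equations \eqref{each} with $i=2,3$ give
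$$\tr YY^\ast-\frac{R^2}{2}=\frac{4R^2\gamma}{(1-\gamma)^2}=(2K+R)^2-R^2.$$
Moreover, \eqref{each} and \eqref{K} show that $K=-\int_0^\infty\tr T_1^2\,dt\geq0$. Hence $2K=\sqrt{\tr YY^\ast+R^2/2}-R$, in agreement with \cite{B}.
\end{example}

\end{document}
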